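\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\newcommand{\Pas}{P^{\mathrm{as}}}
\newcommand{\pairs}{\mathcal{N}_\ep}
\newcommand{\pot}{\mathcal{V}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
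\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\title[Spontaneous pair creation]{Spontaneous pair creation for the
Dirac--Coulomb equation with moving nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac equation in the Coulomb field of point charges moving on
prescribed paths is the standard model of a slow collision of heavy
nuclei. We show that such a collision creates finitely many
electron--positron pairs, and we find their number in the adiabatic
limit. If a group of bound states dives into the negative continuum and
later returns, then with probability tending to one, exactly one pair is
created for each of them. For two nuclei of total coupling $Z>1$ this
happens in every sufficiently close collision, and the number of pairs
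grows logarithmically as the distance of closest approach shrinks. This
proves, in this model, the decay of the vacuum predicted by Gershtein and
Zeldovich.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quantized Dirac field in the presence of slowly
moving point nuclei. Gershtein--Zeldovich \cite{GZ} and Pieper--Greiner
\cite{PG} predicted in 1969 that the vacuum emits positrons when an empty
bound state is pushed into the negative continuum, and the former
proposed to achieve this by bringing two heavy nuclei together. The mark
of this \emph{spontaneous} pair creation is that it persists however
slowly the nuclei move. We prove that it occurs and count the pairs.

We take $\hbar$, the speed of light and the electron mass equal to one,
and write $p=-i\nabla$. On $L^2(\RR^3;\CC^4)$ consider
\begin{equation}\label{eq:dirac}
 i\ep\pa_s\psi=H(s)\psi,\qquad
 H(s)=\balpha\cdot p+\beta-\sum_{j=1}^J\frac{Z_j}{\abs{x-q_j(s)}}+B(s,x).
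\end{equation}
Here $s=\ep t$, so the velocities are of order $\ep$. We assume
throughout that $J\geq1$, that $B\in C_c^\infty(\RR^{1+3})$ is a
Hermitian matrix, and that
\begin{equation}\label{eq:hyp}
 0<Z_j<\tfrac{\sqrt3}{2},\qquad \abs{q_i(s)-q_j(s)}\geq c_0\ang{s},\qquad
 \abs{\pa_s^aq_j(s)}\leq C_a\ang{s}^{1-a}
\end{equation}
for some $c_0>0$, all $i\neq j$ and all $a\geq0$. This allows atomic
numbers up to $118$, and both straight and Rutherford trajectories.

Let $U(s,s')$ be the propagator of \eqref{eq:dirac}, and let $\Lambda_-$
be the negative spectral projection of $H_0=\balpha\cdot p+\beta$. The
Dirac sea of the $j$th nucleus, alone and in uniform motion, is the
negative spectral projection $P_j(s)$ of
\[
 K_j(s)=H_0-Z_j\abs{x-q_j(s)}^{-1}-\ep\,\dot q_j(s)\cdot p .
\]
Widely separated bare nuclei are thus described by
$\Pas(s)=\Lambda_-+\sum_j(P_j(s)-\Lambda_-)$, and the incoming and
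outgoing seas are
\begin{equation}\label{eq:inout}
\begin{aligned}
 \Pin&=\lim_{s\to-\infty}U(0,s)\Pas(s)U(s,0),\\
 \Pout&=\lim_{s\to+\infty}U(0,s)\Pas(s)U(s,0).
\end{aligned}
\end{equation}
We write $\pairs$ for the number of outgoing pairs in the incoming
vacuum. This random variable is described in \S\ref{sec:fock}.

For $\mu\in(-1,1)$ let $n(s,\mu)$ be the number of eigenvalues of $H(s)$
in $(-1,\mu)$, with multiplicity. We show in \S\ref{sec:count} that it is
finite, and that there is a unique function $k\colon\RR\to\ZZ$, vanishing
for large $\abs{s}$, such that
\begin{equation}\label{eq:k}
 k(s)+n(s,\mu)\ \text{ is constant on each interval where }\
 \mu\notin\spec H(s).
\end{equation}
Thus $k(s)$ is the net number of levels that have left the gap $(-1,1)$
through its lower edge by time $s$. Let $\Var k$ be its total variation.

\begin{theorem}\label{thm:main}
For small $\ep>0$ the limits \eqref{eq:inout} exist in norm and are
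orthogonal projections. Their difference is Hilbert--Schmidt and their
relative index is zero, so the incoming and outgoing Fock representations
are unitarily equivalent. As $\ep\to0$:
\begin{enumerate}
\item $\mathbb{E}\,\pairs\leq\frac12\Var k+O(\ep^2)$, and
 $\mathbb{E}\,\pairs=O(\ep^\infty)$ if $k\equiv0$;
\item for every $s\in\RR$,
 \[
  \mathbb{P}\big(\pairs\geq k(s)-\dim\ker(H(s)+1)\big)\to1 .
 \]
\end{enumerate}
In particular, suppose that $k$ is nondecreasing for $s\leq s_*$ and
nonincreasing for $s\geq s_*$, and that $-1$ is not an eigenvalue of
$H(s_*)$. Then
\[
 \mathbb{P}\big(\pairs=k(s_*)\big)\to1,\qquad
 \mathbb{E}\,\pairs\to k(s_*).
\]
\end{theorem}

Nothing is assumed about the multiplicities of the levels, their
crossings with one another, or the speed with which they reach the
continuum. For two nuclei the spectral hypotheses can be verified.

\begin{theorem}\label{thm:two}
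Let $J=2$, $B=0$ and $Z=Z_1+Z_2>1$. There are critical distances
$\rho_1\geq\rho_2\geq\dots>0$, tending to zero and depending only on
$Z_1,Z_2$, with the following property. Suppose that $\abs{q_1-q_2}$
decreases to a minimum $\rho\notin\{\rho_1,\rho_2,\dots\}$ and then
increases, and let $N_\rho=\#\{i:\rho_i>\rho\}$. Then
\[
 \mathbb{P}(\pairs=N_\rho)\to1,\qquad \mathbb{E}\,\pairs\to N_\rho
 \qquad(\ep\to0).
\]
Moreover,
\[
 \lim_{\rho\to0}\frac{N_\rho}{\log(1/\rho)}
 =\frac4\pi\sum_{\kappa\in\ZZ,\ 1\leq\kappa<Z}\kappa\sqrt{Z^2-\kappa^2}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} has two parts.
\begin{enumerate}
\item We prove an adiabatic theorem in Hilbert--Schmidt norm which holds
 for moving Coulomb singularities and over infinite times. It reduces
 $\Pout-\Pin$ to an operator of finite rank, and gives the upper bound.
 We straighten the trajectories, in the spirit of Kato--Yajima \cite{KY},
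 and use the almost invariant projections of Nenciu \cite{N93} in the
 symbolic form due to Sj\"ostrand \cite{Sj}.
\item We prove that a state which has passed into the negative continuum
 never comes back, which gives the lower bound. This is a compactness
 argument. It uses a splitting into incoming and outgoing states, as in
 Enss \cite{En} and Mourre \cite{Mo}, that remains effective down to the
 threshold energy.
\end{enumerate}

Our starting point is the work of Baskin and Wunsch \cite{BW}. For one
static nucleus with $\abs{Z}<1/2$, they showed that diffraction by the
singularity preserves the sign of the frequency, and they pointed to
quantum field theory as an application. With Wrochna \cite{BWW} they then
added a smooth time-dependent potential. They proved that the in and out
vacua are Hadamard states away from the nucleus, and that the created
charge density is locally integrable. Here the singularities themselves
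move, and we determine the total number of particles created. The
conservation of the sign of the frequency reappears in quantitative form
as Proposition~\ref{prop:adiabatic}.

The physical theory of supercritical fields is presented in
\cite{ZP,GMR}; see \cite{Ma} for numerical work on slow collisions. The
mathematical problem was formulated by Nenciu, who showed that
subcritical fields create no pairs in the adiabatic limit \cite{N80}, and
obtained pair creation when the switching function jumps across the
critical value \cite{N87}. The closest result to ours is that of Pickl
and D\"urr \cite{PD}. They proved adiabatic pair creation for a bounded,
compactly supported potential multiplied by a switching factor, under
hypotheses on the critical state and on the way the threshold is crossed.
Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} treated a diving
eigenvalue in a two-channel Schr\"odinger model. We know of no earlier
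proof of spontaneous pair creation for Coulomb potentials or for moving
nuclei.

Both ends of the Coulomb potential matter. Because of the singularity,
the sea of a point nucleus is not a Hilbert--Schmidt perturbation of the
free one \cite{NS}, so there is no fixed Fock space in which to follow
the collision. Because of the tail, short range threshold expansions are
unavailable. We turn the tail to our advantage. It repels positrons, so a
positron of small kinetic energy $E$ stays at distance at least of order
$1/E$ from the nuclei. This low energy effect is known for Schr\"odinger
operators \cite{Na,Mi}. It gives the integrable decay rate in
Proposition~\ref{prop:decay}, and with that estimate we never need to
analyze the solution near the times at which a level crosses the
threshold.

The results are for the model \eqref{eq:dirac}, in which the trajectories
are prescribed and retardation is neglected. Since the second part of the
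proof is by compactness, it gives no rate of convergence.

Section~\ref{sec:equation} sets up the equation, and
Section~\ref{sec:threshold} contains the estimates at the threshold. The
two parts of the proof occupy Sections~\ref{sec:adiabatic}
and~\ref{sec:noreturn}. Theorem~\ref{thm:two} is proved in
Section~\ref{sec:two}.

\section{The Dirac--Coulomb equation with moving nuclei}
\label{sec:equation}

\subsection{Notation}
With $\bsigma$ the Pauli matrices,
\[
 \balpha=\begin{pmatrix}0&\bsigma\\ \bsigma&0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 \Lambda_\pm=\frac12\Big(1\pm\frac{H_0}{\ang{p}}\Big).
\]
We set $Z=\sum Z_j$, $\pot(s)=H(s)-H_0$ and
$P^\mu(s)=\one_{(-\infty,\mu)}(H(s))$. Unlabeled norms are $L^2$ norms or
operator norms on $L^2$. For an operator $Y$ attached to the time $s$ we
write
\[
 Y^\sharp=U(0,s)\,Y\,U(s,0).
\]
If $K$ is self-adjoint and $\mu\notin\spec K$ is real, then
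\begin{equation}\label{eq:proj}
 \one_{(-\infty,\mu)}(K)=\frac12-\frac1{2\pi}\int_\RR(K-\mu-i\eta)^{-1}\,d\eta
\end{equation}
as a strongly convergent principal value.

\subsection{Self-adjointness and spectrum}
For $0\leq Z'<\sqrt3/2$ the operator $H_0-Z'/\abs{x}$ is self-adjoint on
$H^1$ and has no spectrum in $(-1,1/2]$; see \cite[\S4.1]{BW} and
\cite[\S7.4]{Th}.

\begin{lemma}\label{lem:spec}
For $\tau\in[0,1]$ the operator $H_0+\tau\pot(s)$ is self-adjoint on
$H^1$, its graph norm is equivalent to the $H^1$ norm uniformly in
$(s,\tau)$, and its spectrum in $(-1,1)$ is discrete. Moreover:
\begin{enumerate}
\item If $\mu\in(-1,1)\setminus\spec H(s)$, then
 $\Lambda_+P^\mu(s)\colon H^1\to L^2$ is compact.
\item There is $S>0$ such that, for $\abs{s}\geq S$, $H_0+\tau\pot(s)$ has
 no spectrum in $[-\frac14,\frac14]$, and $H(s)$ has none in
 $(-1,\frac14]$.
\item $H(s)$ has no eigenvalue in $(-\infty,-1)$.
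\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about the domain follow from the case of one nucleus by a
partition of unity. By Hardy's inequality $\pot(s)$ maps $H^1$ to
$\ang{x}^{-1}L^2$, so $(H_0-z)^{-1}\pot(s)\colon H^1\to L^2$ is compact.
The resolvent therefore differs from that of $H_0$ by a compact operator,
and the spectrum in the gap is discrete. By \eqref{eq:proj},
\[
 P^\mu(s)-\Lambda_-=\frac1{2\pi}\int
 (H_0-\mu-i\eta)^{-1}\pot(s)(H(s)-\mu-i\eta)^{-1}\,d\eta .
\]
As an operator $H^1\to L^2$ the integrand is compact and
$O(\ang{\eta}^{-2})$. This proves (1).

For large $\abs{s}$ we have $B=0$. Choose cutoffs with
$\sum_{j=0}^J\chi_j^2=1$ and $\nabla\chi_j=O(1/\abs{s})$, such that on the
support of each $\chi_j$ the operator differs by $O(1/\abs{s})$ from one
with at most one nucleus. This gives
$\norm{(H_0+\tau\pot(s))u}\geq(\frac12-O(1/\abs{s}))\norm{u}$. Suppose
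that $H(s)$ had an eigenvalue $\lambda\in(-1,-\frac14)$. Eigenvalues in
the gap are analytic and decreasing in $\tau$, since $\pot<0$. As $\tau$
decreases from $1$, this one would therefore remain in
$[\lambda,-\frac14]$ and could be continued to $\tau=0$. That is
impossible, and (2) follows.

For (3) we use the following known result \cite{BG,Vo}. If $V$ is real,
scalar and smooth near infinity, with $V=O(\abs{x}^{-1})$ and
$\nabla V=O(\abs{x}^{-2})$, then a square integrable solution of
$(H_0+V-\lambda)u=0$ near infinity, with $\lambda$ real and
$\abs{\lambda}>1$, vanishes for large $\abs{x}$. An eigenfunction of
$H(s)$ also satisfies $\abs{\Delta u}\lesssim\abs{u}+\abs{\nabla u}$
locally in the connected set $\RR^3\setminus\{q_j(s)\}$, so unique
continuation finishes the proof.
\end{proof}

\subsection{The comoving frame}
Let $\zeta\in C_c^\infty(\{\abs{x}<c_0/3\})$ be real and equal to $1$ near
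$0$, and put
\begin{gather*}
 X(s,x)=\sum_j\zeta\Big(\frac{x-q_j(s)}{\ang{s}}\Big)\dot q_j(s),\qquad
 M(s)=\tfrac12(X\cdot p+p\cdot X),\\
 K(s)=H(s)-\ep M(s).
\end{gather*}
For small $\ep$, $K(s)$ is self-adjoint on $H^1$, with graph norm
uniformly equivalent to the $H^1$ norm. Let $\Theta_s$ be the unitary
pullback by the flow of $X$ from time $0$ to time $s$, so that
$\pa_s\Theta_s=i\Theta_sM(s)$. Near each nucleus this flow is the
translation that follows the nucleus. The singular terms of
$\Theta_sH(s)\Theta_s^{-1}$ are thus independent of $s$. Hence both
$\Theta_sH(s)\Theta_s^{-1}$ and
$\widetilde K(s)=\Theta_sK(s)\Theta_s^{-1}$ are smooth families of bounded
operators $H^1\to L^2$.

We differentiate families of operators in this frame, setting
\[
 \DD Y=\Theta_s^{-1}\pa_s(\Theta_sY\Theta_s^{-1})\Theta_s=\pa_sY+i[M,Y].
\]

\begin{lemma}\label{lem:frame}
Let $\ep$ be small.
\begin{enumerate}
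\item Equation \eqref{eq:dirac} has a unitary propagator. It is bounded
 on $H^1$, uniformly in $\ep$, for $s,s'$ in any compact set.
\item For fixed $s$ and $t$, $U(s+\ep t,s)\to e^{-itH(s)}$ strongly as
 $\ep\to0$.
\item For $a\geq1$, $\DD^aK$ is a first order differential operator with
 smooth coefficients of size $O(\ang{s}^{-a}w^{-2})$, where
 $w=\ang{x/\ang{s}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u=\Theta_s\psi$ must solve $i\ep\pa_su=\widetilde Ku$, to
which Kato's existence theorem applies \cite[Theorem~X.70]{RS}. For data
in $H^1$ the solution lies in $C(H^1)\cap C^1(L^2)$. The function
$v=(\widetilde K+i)u$ is a mild solution of
\[
 \pa_sv=-i\ep^{-1}\widetilde Kv+(\pa_s\widetilde K)(\widetilde K+i)^{-1}v,
\]
so Gronwall's inequality gives (1). Since $H(s)\colon H^1\to L^2$ is
strongly continuous in $s$, Duhamel's formula gives (2) on $H^1$, and
hence on $L^2$.

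The field $X$ is supported in $\abs{x}\lesssim\ang{s}$, and
$\pa_s^a\pa_x^\gamma X=O(\ang{s}^{-a-\abs{\gamma}})$. This proves (3) for
the terms $H_0$, $M$ and $B$ of $K$. On multiplication operators $\DD$
acts as $\pa_s+X\cdot\nabla$. This vector field annihilates
$\abs{x-q_j}^{-1}$ on a ball about $q_j$ of radius comparable to
$\ang{s}$. Outside that ball
$\DD^a\abs{x-q_j}^{-1}=O(\ang{s}^{1-a}\abs{x-q_j}^{-2})$, which suffices.
\end{proof}

\subsection{Pairs of projections and the particle number}\label{sec:fock}
If $P,Q$ are orthogonal projections and $P-Q$ has essential norm less
than one, then
\[
 \ind(P,Q)=\dim(\Ran P\cap\ker Q)-\dim(\ker P\cap\Ran Q)
\]
is the Fredholm index of $Q\colon\Ran P\to\Ran Q$ \cite{ASS}. It is
constant along norm continuous paths of such pairs. It increases by $d$
when $\Ran P$ is enlarged by $d$ dimensions.

We recall some facts about second quantization
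\cite[Chapter~10]{Th}. By the Shale--Stinespring theorem, the Fock
representations built on $\Pin$ and $\Pout$ are equivalent exactly when
$\Pout-\Pin$ is Hilbert--Schmidt. If in addition the index is zero, the
incoming vacuum contains equally many outgoing electrons and positrons.
This number is $\pairs$. Since the state is quasi-free, $\pairs$ is
distributed as a sum of independent Bernoulli variables, whose means are
the squared singular values of $\Pout(1-\Pin)$. In particular,
\begin{equation}\label{eq:mean}
 \mathbb{E}\,\pairs=\norm{\Pout(1-\Pin)}_\HS^2
 =\tfrac12\norm{\Pout-\Pin}_\HS^2 .
\end{equation}

\section{Estimates at the lower threshold}\label{sec:threshold}

\subsection{The model operator}
Far from the nuclei, $H(s)$ acts on the range of $\Lambda_-$ approximately
as $-(1+h)$, where $h$ is the scalar operator
\[
 h=T+V,\qquad T=\ang{p}-1,\qquad V=Z/\varrho,\qquad
 \varrho=(b^2+\abs{x}^2)^{1/2}.
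\]
It is positive, injective, and self-adjoint on $H^1$. The constant
$b\geq1$ is fixed in the next lemma. Applying Hardy's inequality to the
frequencies $\abs{p}\leq1$ shows that
\begin{equation}\label{eq:hardy}
 \ang{x}^{-2}\lesssim T,\qquad
 \norm{\ang{x}^{-1}\nabla u}\lesssim\norm{Tu}.
\end{equation}

\begin{lemma}\label{lem:barrier}
If $b$ is large enough, then
\begin{gather}
 \norm{Vu}+\norm{Tu}\lesssim\norm{hu},\qquad u\in H^1,\label{eq:sep}\\
 \norm{V^2u}\lesssim\norm{h^2u},\qquad
 \norm{\Delta u}\lesssim\norm{hu}+\norm{h^2u},\qquad u\in H^2.\label{eq:sep2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\ang{u,Tu}=\iint\nu(x-y)\abs{u(x)-u(y)}^2\,dx\,dy$, where
$\nu\geq0$ is $O(\abs{z}^{-4})$ at the origin and decays exponentially
\cite[\S7.12]{LL}. For a bounded, real, Lipschitz function $g$ it follows
that
\[
 \operatorname{Re}\ang{Tu,g^2u}=\ang{Tgu,gu}
 -\iint\nu(x-y)(g(x)-g(y))^2\operatorname{Re}\big(\overline{u(x)}\cdot u(y)\big).
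\]
Take $g=\varrho^{-\theta}$ with $\theta=\frac12$ or $\frac32$. Since
$\varrho(x)/\varrho(y)\leq1+\abs{x-y}$,
\[
 (g(x)-g(y))^2\leq C\abs{x-y}^2\ang{x-y}^{C}
 \varrho(x)^{-\theta-1}\varrho(y)^{-\theta-1},
\]
with $C$ independent of $b$. By Schur's test, for large $b$,
\[
 \operatorname{Re}\ang{hu,\varrho^{-2\theta}u}
 \geq Z\norm{\varrho^{-\theta-1/2}u}^2-C'\norm{\varrho^{-\theta-1}u}^2
 \geq\tfrac Z2\norm{\varrho^{-\theta-1/2}u}^2 .
\]
Thus $\norm{\varrho^{-\theta-1/2}u}\lesssim\norm{\varrho^{-\theta+1/2}hu}$.
The two values of $\theta$ give $\norm{Vu}\lesssim\norm{hu}$ and
$\norm{V^2u}\lesssim\norm{Vhu}$, and hence all the claims but the last.
For that one write $-\Delta=T^2+2T$ and $T^2u=Thu-TVu$, and note that
$\norm{Vu}_{H^1}\lesssim\norm{hu}$ by \eqref{eq:hardy} and \eqref{eq:sep}.
\end{proof}

\subsection{Incoming and outgoing states}
We use the minimal velocity estimate of Hunziker, Sigal and Soffer
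\cite{HSS} in the following form. Let $L$ and $A$ be self-adjoint, with
$L$ bounded and $e^{-i\theta A}Le^{i\theta A}$ norm smooth in $\theta$.
Suppose that $\one_I(L)\,i[L,A]\,\one_I(L)\geq c\one_I(L)$ for an open
interval $I$. Then for $f\in C_c^\infty(I)$, $0<c'<c$ and every $N$,
\begin{equation}\label{eq:hss}
 \norm{\one_{(-\infty,c't]}(A)\,e^{-itL}f(L)\,\one_{[0,\infty)}(A)}
 \leq C_N\ang{t}^{-N},\qquad t\geq0 .
\end{equation}

Let $A=\frac12(x\cdot p+p\cdot x)$. Choose a real
$f\in C_c^\infty((\frac12,2))$ with $\sum_Ef(\lambda/E)^2=1$ for
$\lambda>0$, where $E$ runs over $2^\ZZ$. Given $E_0\geq1$, define
\[
 \Pi_\pm=\sum_{E\leq E_0}f(h/E)\,\one_{[0,\infty)}(\pm A)\,f(h/E).
\]
These are nonnegative operators whose sum is $\sum_{E\leq E_0}f(h/E)^2$.

\begin{proposition}\label{prop:decay}
The operators $\ang{x}^{-2}e^{-ith}\Pi_\pm$ are compact and norm
continuous in $t$, and
\[
 \norm{\ang{x}^{-2}e^{-ith}\Pi_\pm}\leq C_{E_0}\ang{t}^{-5/4},\qquad
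 \pm t\geq0 .
\]
\end{proposition}

\begin{proof}
Compactness and continuity hold because the range of $\Pi_\pm$ lies in a
bounded spectral subspace of $h$.

Conjugation by $e^{i\theta A}$ is a dilation. The $j$-fold commutator of
$h$ with $A$ is thus a combination of $(p\cdot\pa_p)^jT=O(T)$ and
$(x\cdot\pa_x)^jV=O(V)$. By \eqref{eq:sep}, its product with $(h+E)^{-1}$
is bounded uniformly in $E>0$. The Helffer--Sj\"ostrand formula now gives
\begin{equation}\label{eq:ad}
 \sup_E\norm{(1+h/E)\operatorname{ad}_A^jg(h/E)}<\infty,\qquad
 g\in C_c^\infty(\RR),\ j\geq0 .
\end{equation}
Moreover, $V-Z\abs{x}^2\varrho^{-3}=Zb^2\varrho^{-3}\lesssim T$ by
\eqref{eq:hardy}, so for some $c>0$
\begin{equation}\label{eq:mourre}
 i[h,A]=\abs{p}^2/\ang{p}+Z\abs{x}^2\varrho^{-3}\geq ch .
\end{equation}

Let $g_0$ be smooth and nondecreasing, equal to $\lambda$ on
$[\frac14,4]$ and constant for $\lambda\geq5$. We apply \eqref{eq:hss} to
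$L=\bigoplus_Eg_0(h/E)$ and $\bigoplus_EA$, with $I=(\frac13,3)$. The
hypotheses follow from \eqref{eq:ad} and \eqref{eq:mourre}, since between
two factors $\one_I(h/E)$ the commutators of $A$ with $g_0(h/E)$ and with
$h/E$ agree. We do the same with both operators replaced by their
negatives. The result is that, uniformly in $E$,
\begin{equation}\label{eq:minvel}
 \norm{\ang{A}^{-3/2}e^{-ith}f(h/E)\one_{[0,\infty)}(\pm A)}
 \lesssim\ang{Et}^{-3/2},\qquad\pm t\geq0 .
\end{equation}

It remains to exchange the weight in $A$ for the weight in $x$. Let
$F=\tilde f(h/E)$, where $\tilde f\in C_c^\infty$ equals $1$ on the support
of $f$, and let $E\leq E_0$. By \eqref{eq:sep2},
\begin{equation}\label{eq:E2}
 \norm{\ang{x}^{-2}F}\lesssim E^2 .
\end{equation}
By \eqref{eq:hardy} and Lemma~\ref{lem:barrier},
\[
 \norm{\ang{x}^{-2}u}+\norm{\ang{x}^{-2}Au}\lesssim\norm{hu},\qquad
 \norm{\ang{x}^{-2}A^2u}\lesssim\norm{hu}+\norm{h^2u}.
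\]
Since $FA^2=A^2F-2A[A,F]+[A,[A,F]]$, these bounds and \eqref{eq:ad} give
$\norm{\ang{x}^{-2}F\ang{A}^2}\lesssim E$. Interpolation with
\eqref{eq:E2} yields $\norm{\ang{x}^{-2}F\ang{A}^{3/2}}\lesssim E^{5/4}$.
Together with \eqref{eq:minvel}, this bounds the norm in the statement by
a multiple of
\[
 \sum_{E\leq E_0}E^{5/4}\ang{Et}^{-3/2}\lesssim\ang{t}^{-5/4}.\qedhere
\]
\end{proof}

We now return to the Dirac operator. Put
\[
 \Gamma_\pm=\Lambda_-\Pi_\pm\Lambda_-,\qquad
 \Omega_\pm(t)=\Lambda_-\Pi_\pm e^{it(1+h)}\Lambda_- .
\]
The operators $\Gamma_\pm$ are self-adjoint, and
\begin{equation}\label{eq:split}
 \norm{1-\Lambda_+-\Gamma_+-\Gamma_-}_{H^1\to L^2}\lesssim1/E_0 .
\end{equation}
By Proposition~\ref{prop:decay} and density, $\Omega_\pm(t)\to0$ strongly
as $t\to\pm\infty$. The next lemma says that the nuclei can feed only a
compact set of states into $\Gamma_+$, however long they act and however
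they move within a bounded region.

\begin{lemma}\label{lem:compact}
Fix $E_0$ and a compact interval $I$. There is a compact set
$\mathcal{C}\subset L^2$, invariant under multiplication by constants of
modulus one, with the following property. Let $u\in C(H^1)\cap C^1(L^2)$
solve $i\pa_tu=H(s(t))u$ on an interval containing $0$, where $s(t)\in I$
is continuous, and suppose $\norm{u(t)}_{H^1}\leq1$ there. Then
\[
 \Gamma_\pm u(t)-\Omega_\pm(t)u(0)\in\mathcal{C}\qquad\text{for }\pm t\geq0 .
\]
\end{lemma}

\begin{proof}
We have
\[
 \Lambda_-H(s)+(1+h)\Lambda_-=\Lambda_-(\pot(s)+V)+[V,\Lambda_-].
\]
This operator maps $H^1$ to $\ang{x}^{-2}L^2$, uniformly for $s\in I$. For
the first term, the monopole terms cancel, so that
$\pot(s)+V=O(\abs{x}^{-2})$ at infinity. Hardy's inequality controls the
singularities, and $\Lambda_-$ preserves weighted spaces. For the
commutator the claim follows from the symbol calculus, since $\nabla V$ is
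a symbol of order $-2$. Duhamel's formula therefore gives
\[
 \Gamma_\pm u(t)-\Omega_\pm(t)u(0)
 =\int_0^t\Lambda_-\Pi_\pm e^{it'(1+h)}\ang{x}^{-2}\,G(t')\,dt',\qquad
 \sup_{t'}\norm{G(t')}\leq C_I .
\]
By Proposition~\ref{prop:decay}, the operator acting on $G(t')$ is a
continuous, integrable function of $\pm t'\geq0$ with values in the
compact operators. It is thus an $L^1$ limit of step functions with values
of finite rank. Hence the set of all such integrals is totally bounded,
and we let $\mathcal{C}$ be its closure.
\end{proof}

\subsection{Counting the levels}\label{sec:count}

\begin{lemma}\label{lem:finite}
For every $s$ and $\mu\in(-1,1)$, the projection $\one_{[-1,\mu)}(H(s))$
has finite rank. There is a unique function $k$ satisfying \eqref{eq:k}
that vanishes for $s\leq-S$, and it also vanishes for $s\geq S$.
\end{lemma}

\begin{proof}
We may assume $\mu\notin\spec H(s)$. The range of the projection has an
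orthonormal basis of eigenfunctions $\varphi$, and these are bounded in
$H^1$. Apply Lemma~\ref{lem:compact} to $e^{-itH(s)}\varphi$ and let
$t\to\pm\infty$. We find that all the $\Gamma_\pm\varphi$ lie in one
compact set. So do the $\Lambda_+\varphi$, by Lemma~\ref{lem:spec}(1).
Since $E_0$ is arbitrary in \eqref{eq:split}, the basis is totally
bounded, and hence finite.

The family $\Theta_sH(s)\Theta_s^{-1}$ is continuous in the norm resolvent
sense. The condition $\mu\notin\spec H(s)$ is therefore open, and
$n(s,\mu')-n(s,\mu)$ is locally constant where
$\mu,\mu'\notin\spec H(s)$. So \eqref{eq:k} determines $k$ locally up to a
constant, consistently for different $\mu$. This gives existence and
uniqueness.

Since $n(s,0)=0$ for $\abs{s}\geq S$, the value of $k$ on $[S,\infty)$ is
minus the spectral flow of $H(s)$, $\abs{s}\leq S$, through $0$. The family
$\Theta_s(H_0+\tau\pot(s))\Theta_s^{-1}$ on $[-S,S]\times[0,1]$ is
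Fredholm and norm resolvent continuous. It is invertible on the three
sides $s=\pm S$ and $\tau=0$. By homotopy invariance \cite{BLP}, the
spectral flow along the fourth side vanishes.
\end{proof}

\section{Adiabatic theorem}\label{sec:adiabatic}

\subsection{Statement}
In general no single energy stays out of the spectrum during the whole
collision. We use a piecewise constant one.

\begin{definition}
A \emph{staircase} consists of times $s_0<\dots<s_m$, with $s_0\leq-S$ and
$s_m\geq S$, and levels $\mu_0,\dots,\mu_{m+1}\in(-1,1)$, with
$\mu_0=\mu_{m+1}=0$, such that $\mu_l\notin\spec H(s)$ for
$s\in[s_{l-1},s_l]$ and $1\leq l\leq m$. Its \emph{jumps} are
\[
 \Delta_l=P^{\mu_{l+1}}(s_l)-P^{\mu_l}(s_l),\qquad 0\leq l\leq m .
\]
\end{definition}

Staircases exist by compactness. Up to sign, each jump is a projection
onto a finite dimensional subspace of $H^1$ that is independent of $\ep$.

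\begin{theorem}\label{thm:adiabatic}
For small $\ep$ the limits \eqref{eq:inout} exist in norm and are
orthogonal projections. For every staircase,
\begin{equation}\label{eq:jumps}
 \Big\lVert\Pout-\Pin-\sum_{l=0}^m\Delta_l^\sharp\Big\rVert_\HS=O(\ep).
\end{equation}
For $s\in[s_{l-1},s_l]$ we have, in operator norm,
\begin{equation}\label{eq:partial}
 P^{\mu_l}(s)^\sharp=\Pin+\sum_{i<l}\Delta_i^\sharp+O(\ep)
 =\Pout-\sum_{i\geq l}\Delta_i^\sharp+O(\ep).
\end{equation}
If some $\mu\in(-1,0]$ lies outside $\spec H(s)$ for all $s$, then
$\norm{\Pout-\Pin}_\HS=O(\ep^\infty)$.
\end{theorem}

\subsection{Almost invariant projections}

\begin{proposition}\label{prop:adiabatic}
Fix $N\geq2$. Let $\mu\in(-1,1)$ stay at a positive distance from
$\spec H(s)$, uniformly for $s$ in a possibly unbounded interval. For small
$\ep$ there are bounded operators $P^\mu_\ep(s)$ such that, on this
interval,
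\begin{gather}
 \norm{P_\ep^\mu(s)-\one_{(-\infty,\mu)}(K(s))}\lesssim\ep\ang{s}^{-1},\qquad
 \norm{P_\ep^\mu(s)-P^\mu(s)}\lesssim\ep,\label{eq:close}\\
 \norm{P_\ep^\mu(s)^\sharp-P_\ep^\mu(s')^\sharp}_\HS
 \lesssim\ep^N\int_{s'}^s\ang{r}^{-3/2}\,dr,\qquad s'\leq s .\label{eq:invariant}
\end{gather}
For fixed $s$ and two levels $\mu,\mu'\notin\spec H(s)$,
\begin{equation}\label{eq:switch}
 \norm{P_\ep^{\mu'}(s)-P_\ep^\mu(s)-P^{\mu'}(s)+P^\mu(s)}_\HS=O(\ep).
\end{equation}
\end{proposition}

\begin{proof}
Let $z=\mu+i\eta$ and $R=(K(s)-z)^{-1}$. For small $\ep$,
\begin{equation}\label{eq:res}
 \ang{\eta}\norm{R}+\norm{R}_{L^2\to H^1}\lesssim1 .
\end{equation}
Define $R_0=R$ and $R_{j+1}=iR\,\DD R_j$, and set
\[
 Q_0=\one_{(-\infty,\mu)}(K),\qquad
 Q_j=-\frac1{2\pi}\int R_j\,d\eta\quad(j\geq1),\qquad
 P_\ep^\mu=\sum_{j=0}^N\ep^jQ_j .
\]

\emph{Estimates.} Since $\DD R=-R(\DD K)R$, the operator $\DD^aR_j$ is a
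linear combination of products of $j+1$ factors $R$ and some factors
$(\DD^{a_i}K)R$, where $a_i\geq1$ and $\sum a_i=j+a$. By
Lemma~\ref{lem:frame}(3),
\begin{equation}\label{eq:Rnorm}
 \norm{\DD^aR_j}\lesssim\ang{s}^{-j-a}\ang{\eta}^{-j-1}.
\end{equation}
We claim that also
\begin{equation}\label{eq:RHS}
 \norm{\DD^aR_j}_\HS\lesssim\ang{s}^{3/2-j-a}\ang{\eta}^{-3/2},\qquad j\geq2 .
\end{equation}

For $\abs{r}\leq2$, conjugation by $\ang{\theta x/\ang{s}}^r$ changes $K$
by a bounded operator of norm $O(\theta)$. Taking $\theta$ small, we see
that \eqref{eq:res} also holds for $w^{-r}Rw^r$. The Kato--Seiler--Simon
inequality \cite[Theorem~4.1]{Si} bounds the norm of $g_1(x)g_2(p)$ in the
Schatten class $\mathfrak{S}_6$ by $C\norm{g_1}_{L^6}\norm{g_2}_{L^6}$. We
take $g_1=w^{-2/3}$ and $g_2=(\ang{p}+\abs{\eta})^{-1}$. It follows that
\[
 R\colon w^rL^2\to w^{r+2/3}L^2
\]
has $\mathfrak{S}_6$ norm $O(\ang{s}^{1/2}\ang{\eta}^{-1/2})$. On the other
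hand, $(\DD^{a_i}K)R$ maps $w^rL^2$ to $w^{r-2}L^2$ with norm
$O(\ang{s}^{-a_i})$. In each product we use the first bound for three
factors $R$, and the gain of weight for one factor $(\DD^{a_i}K)R$. The
other factors are estimated with no change of weight. The changes of
weight add up to zero, and every intermediate exponent lies in $[-2,2]$.
H\"older's inequality for Schatten norms now gives \eqref{eq:RHS}.

The first bound in \eqref{eq:close} follows from \eqref{eq:Rnorm}. For the
second, write
\[
 Q_0-P^\mu=-\frac{\ep}{2\pi}\int R\,M\,(H-z)^{-1}\,d\eta .
\]
Here $M$ is bounded from $H^{1/2}$ to $H^{-1/2}$. By interpolation and the
spectral theorem,
\[
 \int\norm{Ru}_{H^{1/2}}^2\,d\eta\lesssim
 \int\norm{\abs{K-\mu}^{1/2}Ru}^2\,d\eta=\pi\norm{u}^2,
\]
and likewise for $H$. The Cauchy--Schwarz inequality gives
$\norm{Q_0-P^\mu}\lesssim\ep$.

\emph{Almost invariance.} On formal power series in $\ep$, whose
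coefficients are operators depending on $(s,z)$, consider the associative
product
\[
 Y\star Y'=\sum_{l\geq0}\frac{(i\ep)^l}{l!}\,\pa_z^lY\,\DD^lY' .
\]
The recursion for the $R_j$ says that $(K-z)\star\sum\ep^jR_j=1$. Since
$K-z\colon H^1\to L^2$ is invertible, it also has a formal left inverse,
and by associativity the two inverses agree. The coefficients of
$\ep^{j+1}$ in the two identities read
\begin{align*}
 (K-z)R_{j+1}&=i\,\DD R_j,\\
 R_{j+1}(K-z)&=-\pa_z\sum_{l=1}^{j+1}\frac{i^l}{l!}\,
 \pa_z^{l-1}R_{j+1-l}\,\DD^lK .
\end{align*}
The last sum tends to zero as an operator $H^1\to L^2$ when
$\abs{\eta}\to\infty$. Also $\DD R_j=O(\ang{\eta}^{-2})$ as an operator
$H^1\to L^2$, even for $j=0$. Subtracting the two identities and
integrating in $\eta$, we obtain $[K,Q_{j+1}]=i\,\DD Q_j$ as forms on
$H^1$, for all $j\geq0$. Since $[K,Q_0]=0$, it follows that, as forms on
$H^1$,
\[
 \frac{d}{ds}P_\ep^\mu(s)^\sharp
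 =\big(\DD P_\ep^\mu+i\ep^{-1}[K,P_\ep^\mu]\big)^\sharp
 =\ep^N(\DD Q_N)^\sharp .
\]
By \eqref{eq:RHS}, $\norm{\DD Q_N}_\HS\lesssim\ang{s}^{1/2-N}$, which
proves \eqref{eq:invariant}.

\emph{Change of level.} Let $\mu<\mu'$ and $\Delta=\one_{(\mu,\mu')}(K)$.
The terms with $j=0$ differ by $\Delta$. This projection is $O(\ep)$ away
from $P^{\mu'}-P^\mu$ in norm. It therefore has the same finite rank, and
the difference is $O(\ep)$ in Hilbert--Schmidt norm too. The terms with
$j\geq2$ are $O(\ep^2)$ by \eqref{eq:RHS}. In $R_1=-iR^2(\DD K)R$ write
each resolvent as $R\Delta+R(1-\Delta)$. The product containing only
factors $R(1-\Delta)$ is holomorphic and $O(\ang{\eta}^{-2})$ in the strip
$\mu\leq\operatorname{Re}z\leq\mu'$, so it contributes equally at the two
levels. The other products have bounded rank and norm
$O(\ang{\eta}^{-2})$. This proves \eqref{eq:switch}.
\end{proof}

\subsection{The incoming and outgoing seas}

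\begin{lemma}\label{lem:asymptotic}
For small $\ep$,
$\norm{\one_{(-\infty,0)}(K(s))-\Pas(s)}=O(1/\abs{s})$ as
$\abs{s}\to\infty$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(1/\abs{s})$ in operator norm. Let
$K',K''$ be self-adjoint on $H^1$ with uniformly bounded inverses, and let
$\chi$ be a bounded Lipschitz function. By \eqref{eq:proj} and the
resolvent identity,
\begin{equation}\label{eq:local}
 \chi K'\approx K''\chi\quad\Longrightarrow\quad
 \chi\,\one_{(-\infty,0)}(K')\approx\one_{(-\infty,0)}(K'')\,\chi .
\end{equation}
Let $\chi_j=\zeta_1((x-q_j)/\ang{s})$, where $\zeta_1$ equals $1$ near $0$
and is supported in the interior of $\{\zeta=1\}$. Put
$\chi_0=1-\sum_{j\geq1}\chi_j$ and $Q=\one_{(-\infty,0)}(K)$.

Comparing $K$ with $K_j$ in \eqref{eq:local} gives
$\chi_jQ\approx P_j\chi_j$. Comparing $H_0-\ep\dot q_j\cdot p$ with $K_j$
gives $(1-\chi_j)\Lambda_-\approx P_j(1-\chi_j)$. Since
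$[\chi_j,\Lambda_-]\approx0$, we deduce that
$P_j-\Lambda_-\approx(P_j-\Lambda_-)\chi_j$.

The symbol calculus gives $[M,\Lambda_-]\approx0$. Hence
$\chi_0K\approx K_0\chi_0$, where
\[
 K_0=H_0-\ep\Lambda_+M\Lambda_+-\ep\Lambda_-M\Lambda_- .
\]
For small $\ep$ the negative spectral projection of $K_0$ is $\Lambda_-$,
so $\chi_0Q\approx\Lambda_-\chi_0$. Summing over $j$,
\[
 Q\approx\Lambda_-+\sum_{j\geq1}(P_j-\Lambda_-)\chi_j\approx\Pas.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adiabatic}]
Proposition~\ref{prop:adiabatic} applies with $\mu=0$ on both half-lines
$\pm s\geq S$. By \eqref{eq:invariant}, $P_\ep^0(s)^\sharp$ has norm limits
as $s\to\pm\infty$. By \eqref{eq:close} and Lemma~\ref{lem:asymptotic},
these are also the limits of $\Pas(s)^\sharp$ and of the orthogonal
projections $\one_{(-\infty,0)}(K(s))^\sharp$. This proves the first
assertion, and shows that
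\[
 \norm{\Pin-P_\ep^0(s_0)^\sharp}_\HS+\norm{\Pout-P_\ep^0(s_m)^\sharp}_\HS
 =O(\ep^N).
\]
Now use \eqref{eq:invariant} on each step of the staircase and
\eqref{eq:switch} at each $s_l$. Summing gives \eqref{eq:jumps}. The
partial sums, together with \eqref{eq:close}, give \eqref{eq:partial}.

For the last assertion apply \eqref{eq:invariant} on all of $\RR$, with $N$
arbitrary. The limits at $\pm\infty$ are the same as before, because for
small $\ep$ and $\abs{s}\geq S$ the operator $K(s)$ has no spectrum in
$[\mu,0]$.
\end{proof}

\section{No-return theorem}\label{sec:noreturn}

\subsection{Escape from the nuclei}
The following theorem says that a state which starts outside the sea, and
lies in the negative continuum at some time, must end in the sea.

\begin{theorem}\label{thm:noreturn}
Let $s_*\in\RR$ and $P_{\mathrm c}=\one_{(-\infty,-1)}(H(s_*))$. Then
\[
 \lim_{\ep\to0}\norm{(1-\Pout)\,P_{\mathrm c}^\sharp\,(1-\Pin)}=0 .
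\]
\end{theorem}

\begin{proof}
The times of a staircase can be moved slightly, so there is a staircase
with $s_{l-1}<s_*<s_l$ for some $l$. Write $H_*=H(s_*)$ and
\[
 P=P^{\mu_l}(s_*)=P_{\mathrm c}+P_{\mathrm b},\qquad
 P_{\mathrm b}=\one_{[-1,\mu_l)}(H_*).
\]
By Lemma~\ref{lem:finite}, $P_{\mathrm b}$ has finite rank. Take any
sequence $\ep\to0$ and any unit vectors $f_\ep\in\ker\Pin$ and
$g_\ep\in\ker\Pout$. It suffices to show that
$\ang{g_\ep,P_{\mathrm c}^\sharp f_\ep}\to0$ along a subsequence.

\emph{Step 1: reduction to states emitted at the jumps.} Define
\begin{align*}
 u_\ep(t)&=\sum_{i<l}U(s_*+\ep t,s_i)\,\Delta_i\,U(s_i,0)f_\ep,\\
 v_\ep&=-\sum_{i\geq l}U(s_*,s_i)\,\Delta_i\,U(s_i,0)g_\ep .
\end{align*}
The data at the times $s_i$ lie in the unit balls of fixed finite
dimensional subspaces of $H^1$. By Lemma~\ref{lem:frame}(1), each summand
is bounded in $H^1$ on $[s_0,s_m]$, uniformly in $\ep$. By
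\eqref{eq:partial},
\begin{equation}\label{eq:uv}
 u_\ep(0)=PU(s_*,0)f_\ep+O(\ep),\qquad v_\ep=PU(s_*,0)g_\ep+O(\ep)
\end{equation}
in $L^2$. Consequently
\begin{equation}\label{eq:pairing}
 \ang{g_\ep,P_{\mathrm c}^\sharp f_\ep}
 =\ang{v_\ep,u_\ep(0)}-\ang{v_\ep,P_{\mathrm b}u_\ep(0)}+O(\ep).
\end{equation}
Pass to a subsequence along which $u_\ep(0)\rightharpoonup u$ and
$v_\ep\rightharpoonup v$ weakly in $H^1$. Then $u=Pu$.

\emph{Step 2: the pairing converges.} Fix $E_0$ and apply
Lemma~\ref{lem:compact} to each summand, starting from its time $s_i$. The
elapsed times $t+(s_*-s_i)/\ep$ tend to $+\infty$ for $i<l$ and to
$-\infty$ for $i\geq l$, so the terms involving $\Omega_\pm$ tend to zero.
There is therefore a compact set $\mathcal{C}'$, independent of $t$, such
that
\begin{equation}\label{eq:dist}
 \operatorname{dist}(\Gamma_+u_\ep(t),\mathcal{C}')\to0\quad
 \text{for each }t\in\RR,\qquad
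 \operatorname{dist}(\Gamma_-v_\ep,\mathcal{C}')\to0 .
\end{equation}
In particular $\Gamma_+u_\ep(0)\to\Gamma_+u$ and
$\Gamma_-v_\ep\to\Gamma_-v$ in norm. By \eqref{eq:uv} and
Lemma~\ref{lem:spec}(1), also $\Lambda_+u_\ep(0)\to\Lambda_+u$ in norm.
Thus
\[
 \ang{v_\ep,(\Lambda_++\Gamma_++\Gamma_-)u_\ep(0)}\to
 \ang{v,(\Lambda_++\Gamma_++\Gamma_-)u}.
\]
Letting $E_0\to\infty$ and using \eqref{eq:split}, we get
$\ang{v_\ep,u_\ep(0)}\to\ang{v,u}$. Since $P_{\mathrm b}$ has finite rank,
\eqref{eq:pairing} converges to $\ang{v,P_{\mathrm c}u}$.

\emph{Step 3: the weak limit is a combination of bound states.} By
Lemma~\ref{lem:frame}(2) and unitarity,
$u_\ep(t)\rightharpoonup e^{-itH_*}u$ for each $t$. So \eqref{eq:dist}
shows that
\[
 \Gamma_+e^{-itH_*}u\in\mathcal{C}'\qquad\text{for all }t\in\RR .
\]
Consider the backward orbit $\mathcal{O}=\{e^{-itH_*}u:t\leq0\}$. It is
bounded in $H^1$ and lies in $\Ran P$. We have just seen that
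$\Gamma_+\mathcal{O}$ is precompact. So is $\Gamma_-\mathcal{O}$, by
Lemma~\ref{lem:compact} with $s(t)\equiv s_*$, since $\Omega_-(t)u$ is
continuous and tends to zero as $t\to-\infty$. So is
$\Lambda_+\mathcal{O}$, by Lemma~\ref{lem:spec}(1). As $E_0$ is arbitrary,
\eqref{eq:split} shows that $\mathcal{O}$ is precompact.

Let $u'$ be the component of $u$ in the continuous subspace of $H_*$. Its
backward orbit is precompact too, so some finite rank projection $F$
satisfies $\norm{Fe^{-itH_*}u'}\geq\frac12\norm{u'}$ for all $t\leq0$. By
Wiener's theorem the time average of the left side tends to zero, and so
$u'=0$. Since $H_*$ has no eigenvalue below $-1$, we conclude that
$P_{\mathrm c}u=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The existence of $\Pin$ and $\Pout$ and the Hilbert--Schmidt property are
contained in Theorem~\ref{thm:adiabatic}.

We next compute indices. Given a staircase, consider the chain of
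projections
\[
 \Pin,\quad P^{\mu_0}(s_0)^\sharp,\quad P^{\mu_1}(s_0)^\sharp,\quad
 P^{\mu_1}(s_1)^\sharp,\quad\dots,\quad P^{\mu_{m+1}}(s_m)^\sharp,\quad\Pout .
\]
Each differs from $\Pin$ by $O(\ep)$ in essential norm. Two consecutive
members either are $O(\ep)$ apart in norm, or differ by some
$\Delta_l^\sharp$. In the first case they are joined by a short path of
projections, and so have the same index relative to $\Pin$. In the second
case the index changes by $\Tr\Delta_l=n(s_l,\mu_{l+1})-n(s_l,\mu_l)$. The
same reasoning applies to intermediate times. Comparing with
\eqref{eq:k}, we find for small $\ep$ that
\begin{equation}\label{eq:index}
 \ind(P^{\mu_l}(s)^\sharp,\Pin)=k(s)+n(s,\mu_l),\qquad s\in[s_{l-1},s_l],
\end{equation}
and that $\ind(\Pout,\Pin)=0$.

\emph{The upper bound.} For each $r\in[-S,S]$ choose $\mu(r)\in(-1,0)$ so
that $H(r)$ has no spectrum in $(-1,\mu(r)]$. This level stays out of the
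spectrum on a neighborhood of $r$. By Cousin's covering lemma there are a
partition $-S=s_0<\dots<s_m=S$ and points $r_l\in[s_{l-1},s_l]$ such that
the levels $\mu_l=\mu(r_l)$ form a staircase. On the $l$th step,
$k+n(\cdot,\mu_l)=k(r_l)$. With $r_0=-S$ and $r_{m+1}=S$ we get
\[
 \sum_l\rank\Delta_l=\sum_l\abs{k(r_{l+1})-k(r_l)}\leq\Var k .
\]
Call the left side $d$. All singular values of $\Pout-\Pin$ are at most
$1$. By \eqref{eq:jumps}, the squares of those after the first $d$ have sum
$O(\ep^2)$. Now \eqref{eq:mean} gives the first part of (1).

If $k\equiv0$, then $n(\cdot,\mu_l)=0$ on the $l$th step. The level
$\min_l\mu_l$ is then never in the spectrum, and the last assertion of
Theorem~\ref{thm:adiabatic} applies.

\emph{The lower bound.} Fix $s$, and put
$P_{\mathrm c}=\one_{(-\infty,-1)}(H(s))$ and
$d=k(s)-\dim\ker(H(s)+1)$. By \eqref{eq:index},
$\ind(P_{\mathrm c}^\sharp,\Pin)=d$. The space
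$\Ran P_{\mathrm c}^\sharp\cap\ker\Pin$ therefore has dimension at least
$d$. For unit vectors $f$ in this space, Theorem~\ref{thm:noreturn} gives
$\norm{(1-\Pout)f}\to0$ uniformly. Thus at least $d$ singular values of
$\Pout(1-\Pin)$ tend to $1$, and (2) follows from \S\ref{sec:fock}.

Under the final hypotheses of the theorem, take $s=s_*$. Then $d=k(s_*)$
and $\Var k=2d$. The conclusion follows from (1), (2) and the inequality
\[
 \mathbb{E}\,\pairs\geq d\,\mathbb{P}(\pairs\geq d)+\mathbb{P}(\pairs\geq d+1).
\]
This completes the proof. \qed

\section{Two nuclei}\label{sec:two}

Let $J=2$ and $B=0$. Up to unitary equivalence, $H(s)$ depends only on
$\rho=\abs{q_1(s)-q_2(s)}$. After a dilation, $\rho(H(s)+1)$ becomes
\[
 L_\rho=\balpha\cdot p-W+\rho(1+\beta),\qquad
 W(x)=\frac{Z_1}{\abs{x}}+\frac{Z_2}{\abs{x-e}},\quad\abs{e}=1 .
\]
The gap is now $(0,2\rho)$. The proof of Lemma~\ref{lem:spec}(2) gives
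$\rho_\infty$ such that $L_\rho$ has no spectrum in $(0,\rho]$ when
$\rho\geq\rho_\infty$. Let $k_2(\rho)$ be the counting function defined as
in \eqref{eq:k} with the distance as parameter, normalized to vanish for
$\rho\geq\rho_\infty$. By uniqueness,
$k(s)=k_2(\abs{q_1(s)-q_2(s)})$.

We eliminate the lower spinor, as in Dolbeault--Esteban--S\'er\'e
\cite{DES}. For $\psi=(\varphi,\chi)$ and $\lambda\geq0$, the lower
component of $(L_\rho-\lambda)\psi$ vanishes exactly when
\begin{equation}\label{eq:lower}
 \chi=(\lambda+W)^{-1}\bsigma\cdot p\,\varphi .
\end{equation}
In that case the pairing of the upper component with $\varphi$ is
$\mathcal{Q}[\lambda+W](\varphi)+2\rho\norm{\varphi}^2$, where
\[
 \mathcal{Q}[F](\varphi)=\int F^{-1}\abs{\bsigma\cdot\nabla\varphi}^2
 -F\abs{\varphi}^2\,dx .
\]
This form is decreasing in the positive function $F$.

\begin{lemma}\label{lem:monotone}
For each $\rho>0$ and all sufficiently small $\lambda>0$,
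\begin{equation}\label{eq:crossings}
 k_2(\rho)=\sum_{\rho'>\rho}\dim\ker(L_{\rho'}-\lambda).
\end{equation}
In particular $k_2$ is nonincreasing. Moreover $\ker L_\rho=0$ for all but
countably many $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, an eigenfunction with eigenvalue $\lambda\geq0$ has
$\varphi\neq0$. So $\pa_\rho L_\rho=1+\beta$ is positive definite on each
such eigenspace. Take $\lambda<\rho$ so small that $L_\rho$ has no spectrum
in $(0,\lambda]$. Consider the sum of $k_2(\rho')$ and the number of
eigenvalues of $L_{\rho'}$ in $(0,\lambda)$. It equals $k_2(\rho)$ at
$\rho'=\rho$ and vanishes for large $\rho'$. It is locally constant except
where $\lambda$ is an eigenvalue. There, by analytic perturbation theory,
it drops by the multiplicity. This proves \eqref{eq:crossings}.

If $L_\rho\psi=L_{\rho'}\psi'=0$, then
$(\rho-\rho')\ang{\psi,(1+\beta)\psi'}=0$. The upper components of kernel
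elements for different $\rho$ are thus orthogonal and nonzero, and the
last claim follows from the separability of $L^2$.
\end{proof}

The next lemma is the two-center form of a law familiar in the physics of
a single small nucleus \cite{ZP}. Put
$c(Z)=\frac4\pi\sum_{1\leq\kappa<Z}\kappa\sqrt{Z^2-\kappa^2}$.

\begin{lemma}\label{lem:log}
As $\rho\to0$, $k_2(\rho)=(c(Z)+o(1))\log(1/\rho)$.
\end{lemma}

\begin{proof}
By the \emph{index} of a form we mean here the largest dimension of a
subspace on which it is negative definite. Let $r=\abs{x}$. On
$L^2(S^2;\CC^2)$ the operator $\mathsf{K}=1+\bsigma\cdot(x\times p)$ has
eigenvalues $\pm\kappa$, $\kappa=1,2,\dots$, each of multiplicity
$2\kappa$ (see \cite[\S2.2]{BW}). For compactly supported
$\varphi=r^{-1}v(y,\theta)\in H^1$, with $y=\log r$, we have
$\abs{\bsigma\cdot\nabla\varphi}=r^{-2}\abs{(\pa_y-\mathsf{K})v}$, and so
\begin{equation}\label{eq:model}
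 \mathcal{Q}[Z'/r](\varphi)=\frac1{Z'}\int\abs{\pa_yv}^2+\abs{\mathsf{K}v}^2
 -Z'^2\abs{v}^2\,dy\,d\theta .
\end{equation}
On functions supported in an annulus $r_1<r<r_2$, this form has index
$c(Z')\log(r_2/r_1)+O(1)$.

\emph{Lower bound.} Let $0<Z'<Z$. There are $r_1,\delta>0$, independent of
$\rho$, such that $W\geq Z'/r+2\rho$ for $r_1<r<\delta/\rho$. Hence
$\mathcal{Q}[\lambda+W]+2\rho\norm{\cdot}^2$ is negative definite on a space
of test functions in this annulus, of dimension
$d=c(Z')\log(1/\rho)+O(1)$.

Let $G$ be the compression of $(L_{\rho_\infty}-\lambda)^{-1}$ to the upper
components. By the Birman--Schwinger principle, $L_{\rho'}-\lambda$ is
invertible if and only if $1+2(\rho'-\rho_\infty)G$ is, and their kernels
have the same dimension. Invertibility for all $\rho'\geq\rho_\infty$ shows
that $G\geq0$.

For a test function $\varphi\neq0$ in the space above, define $\chi$ by
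\eqref{eq:lower}, and write $(L_{\rho_\infty}-\lambda)(\varphi,\chi)=(g,0)$.
Then $Gg=\varphi$ and
\[
 \ang{g,Gg}=\mathcal{Q}[\lambda+W](\varphi)+2\rho_\infty\norm{\varphi}^2
 <2(\rho_\infty-\rho)\norm{Gg}^2 .
\]
Since $G\geq0$, its spectral subspace above $1/(2(\rho_\infty-\rho))$ has
dimension at least $d$. By \eqref{eq:crossings} that dimension is
$k_2(\rho)$.

\emph{Upper bound.} The upper components $\varphi$ of the eigenfunctions
in \eqref{eq:crossings} satisfy
$\mathcal{Q}[\lambda+W](\cdot,\varphi)=-2\rho'\ang{\cdot,\varphi}$ on $H^1$.
So $k_2(\rho)$ is at most the index of
$\mathcal{Q}[\lambda+W]+2\rho\norm{\cdot}^2$ on $H^1$. For real cutoffs with
$\sum\vartheta_i^2=1$ we have the localization formula
\[
 \mathcal{Q}[F](\varphi)=\sum_i\mathcal{Q}[F](\vartheta_i\varphi)
 -\int F^{-1}\sum_i\abs{\nabla\vartheta_i}^2\abs{\varphi}^2 .
\]
Let $Z'>Z$ and $F=\lambda+W$. We take three radial cutoffs, supported
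respectively in a ball independent of $\rho$, in an annulus
$r_1<r<C/\rho$, and in $r>Z'/\rho$. We take $r_1$ large, let the cutoffs
vary slowly in $\log r$, and let $\lambda$ be small compared with $\rho$.
Then $F+F^{-1}\sum\abs{\nabla\vartheta_i}^2$ is at most $Z'/r$ on the
annulus, and at most $2\rho$ on the outer region. The outer piece of the
form is therefore nonnegative, and the middle piece has index at most
$c(Z')\log(1/\rho)+O(1)$.

In the ball, localize once more and use \eqref{eq:model} near each
nucleus, with a coupling between $Z_j$ and $1$. With $r_*$ the distance to
the nuclei, this gives, uniformly for $\lambda\leq1$,
\[
 \mathcal{Q}[\lambda+W](\varphi)\geq
 c_1\int\big(r_*\abs{\nabla\varphi}^2+r_*^{-1}\abs{\varphi}^2\big)
 -C_1\norm{\varphi}^2,\qquad c_1>0 .
\]
The integral defines a space that embeds compactly in $L^2$ of the ball.
The inner piece thus has index bounded independently of $\rho$.

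Letting $Z'\to Z$ in both bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The function $k_2$ is finite and nonincreasing, and vanishes for large
$\rho$. Since $Z>1$, Lemma~\ref{lem:log} shows that it is unbounded. So the
numbers $\rho_i=\sup\{\rho:k_2(\rho)\geq i\}$ are positive and decrease to
zero. For $\rho\notin\{\rho_1,\rho_2,\dots\}$ we have $k_2=N_\rho$ in a
neighborhood of $\rho$. The asymptotic formula for $N_\rho$ follows from
Lemma~\ref{lem:log} and monotonicity.

Along a collision with closest approach $\rho$ we have $\Var k=2N_\rho$. By
Lemma~\ref{lem:monotone} there is $\rho'>\rho$ with $k_2(\rho')=N_\rho$ and
$\ker L_{\rho'}=0$. Let $s_*$ be a time at which the distance equals
$\rho'$. Then $k$ attains its maximum at $s_*$ and is monotone on either
side, and $-1$ is not an eigenvalue of $H(s_*)$. The last part of
Theorem~\ref{thm:main} now applies.
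\end{proof}

\end{document}
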